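\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Gbb}{\mathbb{G}}
\newcommand{\horn}{\operatorname{Horn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Horn's problem for $U(p,q)$ beyond holomorphic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve Horn's problem for all elliptic orbits of $U(p,q)$, by a recursion on $p+q$ that needs no holomorphy assumption. For regular orbits the solutions form finitely many disjoint convex polyhedral cones, and we find the irredundant inequalities of each cone. We also obtain the answer for all regular semisimple orbits.
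\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group and fix $m\geq 3$. Horn's problem asks which adjoint orbits $\Ocal_1,\ldots,\Ocal_m$ satisfy
$$
0\in \Ocal_1+\cdots+\Ocal_m .
$$
We call such a tuple a {\em solution}. For $G=U(n)$ the solutions form a convex polyhedral cone. Horn \cite{Horn} conjectured a description of this cone by induction on $n$, which follows from the work of Klyachko \cite{Klyachko} and Knutson--Tao \cite{KT}. The essential inequalities were determined by Knutson--Tao--Woodward \cite{KTW}.

\subsection{The holomorphic case}

Let $G=U(p,q)$ and $n=p+q$. Multiplying by $i$, we identify the Lie algebra with the self-adjoint operators on a Hermitian space of signature $(p,q)$. An orbit is {\em elliptic} if its elements have an orthogonal basis of eigenvectors. Its eigenvalues are then real, and each carries a {\em sign}, that of the form on the eigenvector. An elliptic orbit is {\em holomorphic} if all eigenvalues of sign $+$ exceed all those of sign $-$. A semisimple orbit is {\em regular} if its eigenvalues are simple.

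After work of Foth \cite{Foth} and Eshmatov--Foth \cite{EF}, Paradan obtained the following result.

\begin{theo}[\cite{Par-hol,Par}]\label{theo:paradan}
Three holomorphic orbits with spectra $A,B,C$ satisfy $\Ocal_C\subset\Ocal_A+\Ocal_B$ if and only if $(A,B,C)$ lies in a certain convex polyhedral cone $\horn(p,q)$. The inequalities of this cone are given by a recursion on $p$ and $q$.
\end{theo}

Baldoni and Vergne \cite{BV} gave a second proof with quivers. Holomorphy selects one of the $\binom np^3$ possible patterns of signs, and it makes the relevant moment map proper. For arbitrary signs, the case of $U(1,1)$ is that of polygons in Minkowski space \cite{BFGM}. For the multiplicative problem, Paupert \cite{Paupert} showed that the reducible solutions cut the parameter space of $PU(2,1)$ into cells that are either full or empty. Marc-Zwecker \cite{MZ} proved that the elliptic solutions for $PU(n,1)$ form a finite union of polytopes, and determined the full cells for $n=2$.

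Here we treat the additive problem for all $p,q$ and all signs.

\subsection{Types}

Let $\Gamma$ be $\Zbb/2$ or $\Zbb$. A {\em $\Gamma$-type} of rank $n$ is a matrix $d\in\Gamma^{m\times n}$ whose rows are permutations of one another.

Let $S=(S_1,\ldots,S_m)$ be a family of subsets of $[n]=\{1,\ldots,n\}$ with a common cardinality $r$, and let $S^c$ be the family of complements. For an $m\times n$ matrix $x$, let $x_S$ be the $m\times r$ matrix obtained by keeping, in row $j$, the entries indexed by $S_j$. For a real matrix $\theta$, we write $|\theta|$ for the sum of the entries and $|\theta|_S=|\theta_S|$.

We call $S$ a {\em subtype} of $d$ if $0<r<n$ and $d_S$ is a type. In that case we put
\begin{align*}
e(S)=\ &\sum_{j=1}^m\#\big\{(a,b)\in S_j\times S_j^c:\ d_{j,b}=d_{j,a},\ b>a\big\}\\
&+\sum_{j=1}^m\#\big\{(a,b)\in S_j\times S_j^c:\ d_{j,b}=d_{j,a}+1,\ b<a\big\}\\
&-\#\big\{(a,b)\in S_1\times S_1^c:\ d_{1,b}-d_{1,a}\in\{0,1\}\big\}.
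\end{align*}
For $\Gamma=\Zbb/2$ the last term is $r(n-r)$, and
\begin{equation}\label{eq:sum-e}
e(S)+e(S^c)=(m-2)\,r(n-r)>0 .
\end{equation}
We work in the open chamber
$$
\Wcal_n=\{\theta\in\Rbb^{m\times n}:\ |\theta|=0,\ \theta_{j,1}>\cdots>\theta_{j,n}\ \text{for all } j\}.
$$

\begin{defi}
Let $d$ be a $\Zbb/2$-type of rank $n$. We denote by $\horn(d)$ the set of $\theta\in\Wcal_n$ such that the elliptic orbits $\Ocal_j$ with eigenvalues $\theta_{j,a}$ and signs $(-1)^{d_{j,a}}$ form a solution. The {\em wall} of a subtype $S$ is
$$
R_S=\{\theta\in\Wcal_n:\ \theta_S\in\horn(d_S),\ \theta_{S^c}\in\horn(d_{S^c})\}.
$$
\end{defi}

In rank one, $\horn(d)=\Wcal_1$. The walls involve only smaller ranks.

\subsection{Statement of the main results}

\begin{theo}\label{theo:main}
Let $d$ be a $\Zbb/2$-type of rank $n\geq 2$.
\begin{enumerate}
\item A point $\theta\in\Wcal_n$ lies in $\horn(d)$ if and only if there is a point $\theta^o$ on some wall such that, for every subtype $S$,
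$$
\boxed{|\theta|_S\leq 0}\quad\text{if}\quad e(S)=0\ \text{ and }\ R_S\cap[\theta^o,\theta]\neq\emptyset .
$$
\item $\horn(d)$ has finitely many connected components. Each one is the intersection of $\Wcal_n$ with a closed convex rational polyhedral cone, has non-empty interior in $\Wcal_n$, and meets a wall.
\item A component $\Delta$ is defined in $\Wcal_n$ by the inequalities
$$
\boxed{|\theta|_S\leq 0}\quad\text{for}\quad e(S)=0\ \text{ and }\ R_S\cap\Delta\neq\emptyset ,
$$
and none of them can be omitted.
\end{enumerate}
\end{theo}

The recursion is a finite procedure. Each wall is a finite union of convex polyhedral sets, and the proof shows that it suffices to try one point $\theta^o$ in each of them. The choice of $\theta^o$ cannot be replaced by a single list of inequalities, because $\horn(d)$ can be disconnected (Proposition \ref{prop:example}).

For $m=3$, let $d_{p,q}$ be the type with rows $(0^p,1^q)$, $(0^p,1^q)$, $(1^q,0^p)$. Its subtypes restrict to types $d_{r,s}$, so the recursion stays within this family. Write $C^*=(-c_n,\ldots,-c_1)$.

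\begin{coro}\label{coro:hol}
Among the triples $(A,B,C)$ that are weakly decreasing in their first $p$ and in their last $q$ entries, $\horn(p,q)$ is defined by $|A|+|B|=|C|$ and
$$
\boxed{|(A,B,C^*)|_S\leq 0}\quad\text{for the subtypes $S$ of $d_{p,q}$ with } e(S)=0,\ R_S\neq\emptyset .
$$
This list is irredundant.
\end{coro}

In this convex case, minimal lists can also be approached by the cohomological methods of Ressayre \cite{Ressayre}.

Repeated eigenvalues require $\Zbb$-types. For a $\Zbb$-type $d$ we define $\horn(d)$ and the walls by induction: $\horn(d)=\Wcal_1$ in rank one, and in higher rank $\horn(d)$ is given by the criterion in point 1 of Theorem \ref{theo:main}. Call a tuple of elliptic orbits of rank $r$ {\em elementary} if there are a $\Zbb$-type $d$ with entries in $\{0,\ldots,r\}$ and a point $\theta\in\overline{\horn(d)}$ such that
\begin{itemize}
\item $\Ocal_j$ has eigenvalues $\theta_{j,a}$ with signs $(-1)^{d_{j,a}}$,
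\item $d_{j,a}\leq d_{j,a+1}$ whenever $\theta_{j,a}=\theta_{j,a+1}$.
\end{itemize}

\begin{theo}\label{theo:singular}
A tuple of arbitrary elliptic orbits of $U(p,q)$ is a solution if and only if it is an orthogonal direct sum of elementary tuples.
\end{theo}

Finally, let the $\Ocal_j$ be regular semisimple. List their eigenvalues by weakly decreasing real part, with conjugate eigenvalues adjacent, and let $\theta$ be the matrix of real parts. A $\Zbb/2$-type is {\em compatible} if it gives the sign of each real eigenvalue and takes both values on each conjugate pair. The tuple is {\em non-resonant} if $|\theta|=0$ and $|\theta|_S\neq0$ for every family $S$ of common cardinality $0<r<n$.

\begin{theo}\label{theo:complex}
Consider a tuple of regular semisimple orbits of $U(p,q)$.
\begin{enumerate}
\item If it has no real eigenvalue, it is a solution if and only if $|\theta|=0$.
\item If it is non-resonant, it is a solution if and only if $\theta\in\overline{\horn(d)}$ for some compatible type $d$.
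\item In general, it is a solution if and only if it is an orthogonal direct sum of tuples, each of which is either a solution as in 1, or a limit of solutions as in 2 in which only the real parts vary.
\end{enumerate}
\end{theo}

We do not obtain a recursion for non-semisimple orbits, nor for tuples in which a repeated eigenvalue and a non-real eigenvalue both occur.

\subsection{Examples}

Let $m=3$. In signature $(1,1)$, all walls are empty if the three rows of $d$ are equal, and then $\horn(d)=\emptyset$. Otherwise one subtype $S$ occupies the first place in exactly two rows, and $\horn(d)$ is defined by $|\theta|_S\leq0$.

The type $d_{2,1}$ has exactly five subtypes with $e(S)=0$. They give the five inequalities for $\horn(2,1)$ listed in \cite{Par}. Other signs behave differently.

\begin{prop}\label{prop:example}
Let $(a,b,c)\in\Wcal_3$ carry the signs $(+,+,-)$, $(+,-,+)$, $(+,-,+)$. The corresponding orbits of $U(2,1)$ form a solution if and only if
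$$
\boxed{a_2+b_1+c_1\leq0}\qquad\text{or}\qquad
\boxed{\begin{array}{rcl}a_3+b_2+c_2&\geq&0\\ a_2+b_1+c_3&\leq&0\\ a_2+b_3+c_1&\leq&0\end{array}}
$$
These two cones are disjoint.
\end{prop}

{\em Proof.} Call the four linear forms $u,x,v,w$, in the order displayed. Then $x<u$ on $\Wcal_3$. The subtypes with $e(S)=0$ are $(\{2\},\{i\},\{k\})$ with $i,k\in\{1,3\}$, and $(\{3\},\{2\},\{2\})^c$. By the rank two case, the wall for $i=k=3$ is empty, and the other four are
$$
\{u=0\},\quad\{v=0,\,x\geq0\},\quad\{w=0,\,x\geq0\},\quad\{x=0,\,v\leq0,\,w\leq0\}.
$$
The remaining non-empty walls belong to $(\{1\},\{1\},\{3\})$ and $(\{1\},\{3\},\{1\})$, and they lie in the second cone. Now apply Theorem \ref{theo:main}. $\Box$

\subsection{Outline of the article}

In \S\ref{sec:systems}, we replace solutions by semistable graded systems, a finite-dimensional analogue of parabolic $U(p,q)$-Higgs bundles. This is an explicit form of the hyperk\"ahler rotation used by Hitchin \cite{Hitchin}, and by Vergne \cite{Vergne} for real orbits, applied to the star-shaped quivers of Crawley-Boevey \cite{CB}. The rank two elliptic case appears in \cite{BFGM}.

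In \S\ref{sec:irreducible}, we prove that the semistable systems of a given type form an irreducible variety, even when $\theta$ lies on walls. This takes the place of Kirwan's convexity theorem. We use Mukai's Chern class argument (see \cite{KLS}), on a two-step variant of the compactification of McGerty--Nevins \cite{MN}, with a framing as in \cite{ER}.

In \S\ref{sec:facets}, we deduce the equations of the facets. The main results are proved in \S\ref{sec:proofs}.

\section{Orbits and graded systems}\label{sec:systems}

\subsection{Systems}

\begin{defi}
A {\em $\Gamma$-system} consists of a finite-dimensional $\Gamma$-graded complex vector space $V$, flags of graded subspaces $0=F_{j,0}\subset\cdots\subset F_{j,\ell_j}=V$, and endomorphisms $\varphi_j$ of degree $1$, for $1\leq j\leq m$, such that $\varphi_j$ preserves $F_{j,\bullet}$ and $\sum_j\varphi_j=0$. A {\em subsystem} is a graded subspace stable under all the $\varphi_j$.
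\end{defi}

Subsystems and quotients carry the induced flags. We write $\gr_{j,b}=F_{j,b}/F_{j,b-1}$. A {\em weight} is a family of real numbers $t_{j,1}\geq\cdots\geq t_{j,\ell_j}$. We identify it with the matrix $\theta$ in which $t_{j,b}$ is repeated $\dim\gr_{j,b}V$ times, and we put $\theta(V')=\sum t_{j,b}\dim\gr_{j,b}V'$.

The system is {\em semistable} if $\theta(V)=0$ and $\theta(V')\leq0$ for all subsystems. It is {\em stable} if the inequality is strict for $0\neq V'\neq V$. There are finitely many possible inequalities. Hence stability persists under small changes of $\theta$ that keep $\theta(V)=0$. For the same reason, among systems with given flag dimensions, a limit of weights admitting semistable systems admits one of those systems.

Let $v$ run over the {\em vertices} $(j,b)$ with $1\leq b<\ell_j$, and one more vertex $\star$, identified with all the $(j,\ell_j)$. Put $c_{j,b}=t_{j,b}-t_{j,b+1}\geq0$ and $c_\star=\sum_jt_{j,\ell_j}$. For a family of spaces $K=(K_v)$ we set
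$$
\theta(K)=\sum_vc_v\dim K_v .
$$
This equals $\theta(V')$ when $K_{j,b}=V'\cap F_{j,b}$.

We use the following results of King \cite{King}. Consider the representations of a finite quiver with relations, of a fixed dimension vector, and an integral weight $(c_v)$ vanishing on that vector. Semistability is defined as above, with subrepresentations, and it is an open condition. The semistable representations have a moduli space whose points are the direct sums of stable ones. It is projective over the affine quotient, hence projective if the quiver has no oriented cycle. Let $\chi(g)=\prod\det(g_v)^{c_v}$. If $\xi$ is stable, the map $g\mapsto(g\xi,\chi(g))$ is proper modulo scalars, and some polynomial $\sigma$ satisfies $\sigma(g\xi)=\chi(g)^{-k}\sigma(\xi)\neq0$ for all $g$, with $k\geq1$.

\subsection{The correspondence}

Let the $\Ocal_j$ be semisimple. An element of $\Ocal_j$ splits the Hermitian space into orthogonal {\em blocks}. A block is the eigenspace of a real eigenvalue $t$, or the sum of the eigenspaces of a pair $t\pm i\eta$ with $\eta>0$. Put $\pi(X)=X$ in the first case and $\pi(X)=X^2+\eta^2$ in the second. Number the blocks in any way such that $t_{j,1}\geq\cdots\geq t_{j,\ell_j}$. We read a signature as a $\Zbb/2$-graded dimension, the sign $+$ being degree $0$.

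A $\Zbb/2$-system is {\em attached} to the tuple if each $\gr_{j,b}V$ has the graded dimension of the block $(j,b)$ and is annihilated by $\pi_{j,b}(\varphi_j)$.

\begin{prop}\label{prop:corr}
A tuple of semisimple orbits is a solution if and only if some attached system is semistable for the weight $(t_{j,b})$.
\end{prop}

{\em Proof.} Let $U_{j,b}$ be a graded space with the dimension of the first $b$ blocks of $\Ocal_j$, where $U_{j,0}=0$ and $U_{j,\ell_j}=V$. Give it a positive Hermitian product for which the grading is orthogonal, with adjoint $x^*$. The operator $J=(-1)^{\deg}$ defines an indefinite form, with adjoint $x^\dagger=Jx^*J$. Subscripts $0$ and $1$ on an operator denote its even and odd parts.

\medskip
{\em Step 1: factorization.} Fix a block and write $U'=U_{j,b-1}$, $U=U_{j,b}$. Consider self-adjoint operators $A^-$ on $U'$ and $A^+$ on $U$, and a map $x:U'\to U$, with
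\begin{equation}\label{eq:step}
A^+x=xA^-,\qquad xx^\dagger=\pi(A^+-t),\qquad x^\dagger x=\pi(A^--t).
\end{equation}
Suppose that $A^-$ lies in the orbit given by the first $b-1$ blocks. The polynomial $\pi(X-t)$ does not vanish at the eigenvalues of $A^-$, and it is positive at the real ones. So $\pi(A^--t)$ has an invertible square root $B$ which is a real polynomial in $A^-$. Then $xB^{-1}$ is an isometry intertwining $A^-$ and $A^+$, and $\pi(A^+-t)=0$ on the orthogonal complement of its image. Thus $A^+$ lies in the orbit given by the first $b$ blocks. Conversely, every element of that orbit arises in this way, with $x$ an isometry composed with $B$.

Hence the tuple is a solution if and only if one can choose data (\ref{eq:step}) for all the blocks so that
\begin{equation}\label{eq:E}
A^+_{j,b}=A^-_{j,b+1}\quad(1\leq b<\ell_j),\qquad\sum_jA^+_{j,\ell_j}=0 .
\end{equation}

{\em Step 2: change of variables.} For a real block, the datum (\ref{eq:step}) is just $x$. Write $x=y-z^*$ with $y$ even and $z:U\to U'$ odd, and put
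$$
\varphi^+=2yz,\qquad\varphi^-=2zy,\qquad\rho=\|x\|^2=\|y\|^2+\|z\|^2 .
$$
Then $A^+_0=t+yy^*-z^*z$ and $A^-_0=t+y^*y-zz^*$.

For a non-real block, let $W=U\oplus U'$ with the grading of $U'$ reversed. The datum (\ref{eq:step}) is the same as a self-adjoint operator
$$
D=\begin{pmatrix}A^+-t&x\\-x^\dagger&t-A^-\end{pmatrix}\quad\text{on $W$, with }D^2=-\eta^2 .
$$
Equivalently, $D_0$ is Hermitian, $D_1$ is skew-Hermitian, they anticommute, and $|D_1|^2=D_0^2+\eta^2$. Put $u=D_1|D_1|^{-1}$ and $P=D_0u$. Then $P$ is odd and Hermitian, it anticommutes with $D_1$, and $P^2=D_0^2$. So $\Phi=D_1+P$ is odd and $\Phi^2=-\eta^2$. Conversely, the skew-Hermitian and Hermitian parts $D_1,P$ of any such $\Phi$ give back $D$, through $D_0=uP$. We put
$$
\Phi=\begin{pmatrix}\varphi^+&y\\z&-\varphi^-\end{pmatrix},\qquad\rho=\tr|D_1| .
$$
Since $\Phi=u(|D_1|-D_0)$ with $|D_1|-D_0>0$ and $\tr D_0=0$, the number $\rho$ is the trace norm of $\Phi$.

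In both cases $A^\pm_1=\frac12(\varphi^\pm-\varphi^{\pm*})$, and the new variables are subject exactly to
\begin{equation}\label{eq:yz}
\varphi^+y=y\varphi^-,\quad z\varphi^+=\varphi^-z,\quad\pi(\varphi^+)=\kappa\,yz,\quad\pi(\varphi^-)=\kappa\,zy ,
\end{equation}
with $\kappa=2$ for a real block and $\kappa=-1$ otherwise.

We need two derivatives of $\rho$. Odd Hermitian operators $X,X'$ on $U,U'$ generate isometries of the indefinite forms, which act on $x$ or $D$. Even Hermitian operators $Y,Y'$ generate a change of basis in $(y,z)$ or $\Phi$. We find
\begin{align}
\partial_X\rho&=-\tr X(\varphi^++\varphi^{+*})+\tr X'(\varphi^-+\varphi^{-*}),\label{eq:dX}\\
\partial_Y\rho&=2\tr Y(A^+_0-t)-2\tr Y'(A^-_0-t).\label{eq:dY}
\end{align}
For a real block this is a direct expansion. For a non-real block, $\partial\rho=-\tr(u\,\partial D_1)$, where $\partial D_1$ equals $[X\oplus X',D_0]$ and $[Y\oplus Y',P]$ respectively. This gives $-2\tr((X\oplus X')P)$ and $2\tr((Y\oplus Y')D_0)$, as claimed.

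From now on $\rho$ denotes the sum over all blocks. We regard the family $\xi$ of the new variables as a representation of a quiver whose vertices are the homogeneous parts of the $U_v$. The odd part of (\ref{eq:E}) is the skew-Hermitian part of
\begin{equation}\label{eq:E'}
\varphi^+_{j,b}=\varphi^-_{j,b+1}\quad(1\leq b<\ell_j),\qquad\sum_j\varphi^+_{j,\ell_j}=0 .
\end{equation}
By (\ref{eq:dY}), the even part of (\ref{eq:E}) says that $g=1$ is a critical point of
$$
\Psi(g)=\rho(g\xi)+2\sum_vc_v\log|\det g_v|
$$
on the group of even automorphisms of the $U_v$.

\medskip
{\em Step 3: from a solution to a system.} The function $\rho$ is proper on the closed set defined by (\ref{eq:E}), so we may choose a point where it is minimal. By (\ref{eq:dX}), the Hermitian part of (\ref{eq:E'}) also holds there. Thus $\xi$ satisfies (\ref{eq:E'}).

Let $K$ be a subrepresentation and $\Pi$ the orthogonal projector on $K$. The element $e^{s\Pi}$ multiplies the off-diagonal blocks of $\xi$ by $e^s$. As a function of this factor, $\rho$ is convex and even, so it is non-decreasing in $s$. Since $\Psi$ is critical at $1$, we get $\theta(K)\leq0$, with equality for the whole of $\xi$.

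Now let $K_{j,b}$ be the kernel of the composite $U_{j,b}\to V$ of the maps $y$. By (\ref{eq:yz}) and (\ref{eq:E'}) these kernels form a subrepresentation with $K_\star=0$. Hence $K_{j,b}=0$ whenever $t_{j,b}>t_{j,b+1}$. Suppose that $K_{j,b}\neq0$ and $K_{j,b+1}=0$, and let $b'$ be the first index with $t_{j,b'}=t_{j,b}$. Then $K_{j,b'-1}=0$. By (\ref{eq:yz}), the operator $\varphi^+_{j,b}$ on $K_{j,b}$ is annihilated both by $\pi_{j,b+1}$ and by $\pi_{j,b'}\cdots\pi_{j,b}$. These polynomials are coprime, because the blocks $b',\ldots,b+1$ have the same real part. This is a contradiction, so all the maps $y$ are injective.

The images of the $U_{j,b}$ and the operators $\varphi^+_{j,\ell_j}$ now form an attached system. Each subsystem defines a subrepresentation of the same weight, so the system is semistable.

\medskip
{\em Step 4: from a system to a solution.} A semistable attached system gives a representation satisfying (\ref{eq:yz}) and (\ref{eq:E'}): take for $y$ the inclusions and $z=\kappa^{-1}\pi(\varphi_j)$. For a subrepresentation $K$, the space $K_\star$ is a subsystem and $K_{j,b}\subset K_\star\cap F_{j,b}$, so $\theta(K)\leq0$. Passing to the Jordan--H\"older factors, we obtain a direct sum of stable representations that satisfies the same equations. It suffices to show that $\Psi$ has a minimum for each stable summand $\xi$, since (\ref{eq:E}) then holds on their orthogonal sum.

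For a rational weight, King's polynomial $\sigma$ gives
$$
\sum c_v\log|\det g_v|\geq-C-C\log(1+\|g\xi\|)
$$
for some constant $C$, while $\rho(g\xi)\geq\|g\xi\|-C$. So $\Psi$ is bounded below, and $(g\xi,\chi(g))$ is bounded on its sublevel sets. Thus $\Psi$ is proper modulo scalars. A real weight is a convex combination of rational weights for which $\xi$ is stable, and $\Psi$ is the same combination of the corresponding functions. So $\Psi$ has a minimum in this case too. $\Box$

\subsection{Reduction to $\Zbb$-systems}

The next lemma is the usual fixed point argument for Higgs fields \cite{Hitchin,Simpson}.

\begin{lem}\label{lem:fixed}
Suppose that $t_{j,1}>\cdots>t_{j,\ell_j}$ for all $j$, and let $M$ be a semistable $\Zbb/2$-system. There is a semistable system $M_0$, with the same graded flag dimensions, which is a direct sum of stable systems whose gradings lift to $\Zbb$-systems. If all the $\gr\varphi_j$ vanish for $M$, they vanish for $M_0$.
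\end{lem}

{\em Proof.} We may take the weight integral, without changing the signs of the finitely many numbers $\theta(V')$. Regard a system as a representation of the quiver with arrows $F_{j,b}\to F_{j,b+1}$ and with loops for the restrictions of the $\varphi_j$. In a semistable representation these arrows are injective, since otherwise the kernels of the maps to $V$ would form a subrepresentation of positive weight. So semistable representations are the same as semistable systems.

Scaling the $\varphi_j$ by $s\to0$ contracts the affine quotient to a point. By projectivity, the class of $M$ has a limit in the moduli space, and this limit is fixed by $\Cbb^*$. Let $M_0$ be the direct sum of stable systems that represents it. The condition $\gr\varphi_j=0$ is closed and invariant, so it passes to $M_0$.

Scaling by $2$ permutes the summands of $M_0$ up to isomorphism. Hence each summand has an even automorphism $g$, preserving the flags, with $g\varphi_jg^{-1}=s\varphi_j$ for some $s>1$. Let $V(\lambda,\gamma)$ be the generalized $\lambda$-eigenspace of $g$ in parity $\gamma$. Then $\varphi_jV(\lambda,\gamma)\subset V(s\lambda,\gamma+1)$, so $\bigoplus_{k\in\Zbb}V(s^k\lambda,\gamma+k)$ is a direct summand. By stability it is everything, for a suitable $\lambda$ and $\gamma\in\{0,1\}$. Give the $k$-th term the degree $\gamma+k$. $\Box$

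\section{The variety of semistable systems}\label{sec:irreducible}

In this section $\Gamma$ is $\Zbb/2$ or $\Zbb$, $d$ is a $\Gamma$-type of rank $n$, and $\theta\in\Wcal_n$. We may suppose that $\theta$ is integral, since only the signs of the numbers $|\theta|_S$ matter.

A system {\em of type $d$} has complete flags, with $\gr_{j,a}V$ in degree $d_{j,a}$. Since $1\neq0$ in $\Gamma$, we have $\varphi_jF_{j,a}\subset F_{j,a-1}$. The {\em position} of a subsystem $V'$ is the family $S_j=\{a:\gr_{j,a}V'\neq0\}$. It is a subtype if $0\neq V'\neq V$, and $\theta(V')=|\theta|_S$.

\subsection{Modules}

Let $Q$ be the quiver with arrows $(j,a)\to(j,a+1)$ for $1\leq a<n$, where $(j,n)=\star$. We write $h'$ and $h''$ for the source and target of an arrow $h$. A {\em module} is a family of graded spaces $M_v$, with injective maps $y_h:M_{h'}\to M_{h''}$ of degree $0$ and maps $z_h:M_{h''}\to M_{h'}$ of degree $1$, such that
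\begin{equation}\label{eq:preproj}
\sum_{h''=v}y_hz_h-\sum_{h'=v}z_hy_h=0\qquad\text{for all }v .
\end{equation}
This is the same as a system with $\varphi_jF_{j,a}\subset F_{j,a-1}$, where repetitions are allowed in the flags.

Let $S$ be a subtype or the full family. Let $\alpha_S$ be the graded dimension vector whose jump from $(j,a-1)$ to $(j,a)$ is one dimension in degree $d_{j,a}$ if $a\in S_j$, and zero otherwise. Let $Z_S$ be the variety of module structures on fixed spaces of dimension $\alpha_S$. Its points describe the systems of type $d_S$. When $|\theta|_S=0$, let $Z_S(\theta)$ be the open subset of semistable points. For the full family we write $\alpha$, $Z$ and $Z(\theta)$, and $\Gbb$ is the group of graded changes of basis.

A submodule $K$ lies in its {\em saturation} $(K_\star\cap F_{j,a})$. As all $c_{j,a}>0$, the weight of $K$ is smaller than that of its saturation unless the two coincide. So in a semistable module, every submodule of weight $0$ is saturated.

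\begin{lem}\label{lem:lattice}
Let $K,K'$ be submodules of weight $0$ of a point of $Z(\theta)$, with positions $S,S'$. Then $K\cap K'$ and $K+K'$ have weight $0$ and positions $S\cap S'$ and $S\cup S'$. In particular $K$ is determined by $S$.
\end{lem}

{\em Proof.} We have $\dim(K\cap K')+\dim(K+K')=\dim K+\dim K'$. So both submodules have weight $0$ and are saturated. Their positions $T,T'$ satisfy $T\subset S\cap S'$, and the indicator functions satisfy $1_T+1_{T'}=1_S+1_{S'}$. The lemma follows. $\Box$

\subsection{Pairs}

A {\em pair} $N$ consists of two graded representations $(N^0,y^0)$ and $(N^1,y^1)$ of $Q$, a morphism $\tau:N^0\to N^1$ of degree $0$, and maps $z_h:N^0_{h''}\to N^1_{h'}$ of degree $1$, such that
$$
\sum_{h''=v}y^1_hz_h-\sum_{h'=v}z_hy^0_h=0\qquad\text{for all }v .
$$
No injectivity is required. Pairs are the representations of a quiver with relations that has no oriented cycle. A module $M$ gives the pair $\wt M$ with $N^0=N^1=M$ and $\tau={\rm Id}$. We use the weight
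$$
\Theta(N)=L\,(\dim N^0_\star-\dim N^1_\star)+\theta(N^0)+\theta(N^1),
$$
where $L$ is an integer larger than all the values of $\theta(N^0)+\theta(N^1)$ in dimensions at most $(\alpha,\alpha)$.

\begin{lem}\label{lem:pairs}
\begin{enumerate}
\item In a semistable pair, the maps $y^0_h$ and $y^1_h$ are injective.
\item A module $M\in Z_S$ is semistable if and only if $\wt M$ is. In that case the subpairs of weight $0$ are the $\wt K$, for the submodules $K$ of weight $0$.
\end{enumerate}
\end{lem}

{\em Proof.} Let $\iota^i_v:N^i_v\to N^i_\star$ be the composite of the maps $y^i$, and let $K^i_v$ be its kernel. The subpair $(0,K^1)$ has positive weight unless it is zero, so $K^1=0$. Hence $\tau K^0=0$. Along the $j$-th leg the relations give $\iota^1_{h'}z_h=y^1_kz_k\,\iota^0_{h''}$, where $k$ is the last arrow of the leg. So $z_hK^0=0$. Thus $(K^0,0)$ is a subpair, and it is zero for the same reason.

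If $\wt M$ is semistable, so is $M$. Conversely, let $M$ be semistable and let $K^0\subset K^1$ be a subpair of $\wt M$. If $K^0_\star\neq K^1_\star$, its weight is negative. Otherwise $K^0_\star$ is a subsystem, and $K^0,K^1$ lie in the corresponding saturated submodule $K$. The weight is then at most $2\theta(K)\leq0$, and it vanishes only if $K^0=K^1=K$ and $\theta(K)=0$. $\Box$

\medskip
Let $\Hom_k$ denote linear maps of degree $k$. For a module $M$, with maps $y^M,z^M$, and a pair $N$, consider the complex $C^\bullet(M,N)$:
\begin{gather*}
C^0=\bigoplus_v\Hom_0(M_v,N^0_v),\qquad C^2=\bigoplus_v\Hom_1(M_v,N^1_v),\\
C^1=\bigoplus_h\Hom_0(M_{h'},N^0_{h''})\oplus\Hom_1(M_{h''},N^1_{h'}),\\
\delta^0(f)_h=(y^0_hf-fy^M_h,\ z_hf-\tau fz^M_h),\\
\delta^1(g,k)_v=\sum_{h''=v}(y^1_hk_h+\tau g_hz^M_h)-\sum_{h'=v}(z_hg_h+k_hy^M_h).
\end{gather*}
The relations of $M$ and $N$ give $\delta^1\delta^0=0$. The map $f\mapsto(f,\tau f)$ identifies $\ker\delta^0$ with the morphisms $\wt M\to N$.

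\begin{lem}\label{lem:surj}
Let $M\in Z_T(\theta)$, and let $N$ be a semistable pair of dimension $(\alpha_S,\alpha_S)$, where $|\theta|_S=|\theta|_T=0$. Then $\delta^1$ is surjective.
\end{lem}

{\em Proof.} Under the trace pairing, a linear form vanishing on the image of $\delta^1$ is a family $w_v:N^1_v\to M_v$ of degree $-1$ with $wy^1=y^Mw$ and $z^Mw\tau=wz$. So $(w\tau,w)$ is a morphism $N\to\wt M$ of degree $-1$. Its image has weight $\geq0$ as a quotient of $N$, and weight $\leq0$ as a subpair of $\wt M$. By Lemma \ref{lem:pairs} the image is $\wt K$, with $K$ saturated.

Suppose that $K$ jumps at $(j,a)$. This jump has degree $d_{j,a}$, whereas $N^0$ has no jump at $(j,a)$ in degree $d_{j,a}+1$. So in degree $d_{j,a}+1$, the dimension of the kernel of $w\tau:N^0\to K$ drops from $(j,a-1)$ to $(j,a)$. This contradicts the injectivity of $y^0$. Hence $K=0$ and $w=0$. $\Box$

\subsection{Smoothness and codimension}

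Let $c^i(S,T)$ be the dimension of $C^i(M,N)$ when $M$ has dimension $\alpha_S$ and $N$ has dimension $(\alpha_T,\alpha_T)$. For the full family we write $c^i$. We claim that
\begin{equation}\label{eq:euler}
e(S)=c^1(S,S^c)-c^0(S,S^c)-c^2(S,S^c).
\end{equation}
The vertex $\star$ contributes the last term in the definition of $e(S)$. On the $j$-th leg take $a\in S_j$ and $b\in S_j^c$, and let $i$ range over $[n-1]$. If $d_{j,b}=d_{j,a}$, the contribution is
$$
\#\{i\geq a,\ i+1\geq b\}-\#\{i\geq a,\ i\geq b\},
$$
which is $1$ for $b>a$ and $0$ otherwise. If $d_{j,b}=d_{j,a}+1$, it is
$$
\#\{i+1\geq a,\ i\geq b\}-\#\{i\geq a,\ i\geq b\},
$$
which is $1$ for $b<a$ and $0$ otherwise. This proves (\ref{eq:euler}).

For a subtype with $|\theta|_S=0$, let $E_S\subset Z(\theta)$ be the set of modules having a subsystem of position $S$.

\begin{prop}\label{prop:codim}
Let $|\theta|_S=0$.
\begin{enumerate}
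\item $Z_S(\theta)$ is empty or smooth of pure dimension $c^1(S,S)-c^2(S,S)$.
\item If $S$ is a subtype, $E_S$ is non-empty if and only if $Z_S(\theta)$ and $Z_{S^c}(\theta)$ are. In that case $E_S$ has codimension $e(S)$ in $Z(\theta)$.
\end{enumerate}
\end{prop}

{\em Proof.} The differential at $M$ of the equations (\ref{eq:preproj}) is the map $\delta^1$ of $C^\bullet(M,\wt M)$. It is surjective by Lemma \ref{lem:surj}, which gives the first point.

The points of $E_S$ are the extensions of some $M''\in Z_{S^c}(\theta)$ by some $M'\in Z_S(\theta)$. The graded subspaces of dimension $\alpha_S$ form a product of Grassmannians of dimension $c^0(S,S^c)$. For a fixed subspace and fixed $M',M''$, the extensions form the kernel of $\delta^1$ in $C^\bullet(M'',\wt{M'})$. By Lemma \ref{lem:surj} this kernel has dimension $c^1(S^c,S)-c^2(S^c,S)$. By Lemma \ref{lem:lattice} the subspace is determined by the module. Therefore
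$$
\dim E_S=c^0(S,S^c)+(c^1-c^2)(S,S)+(c^1-c^2)(S^c,S^c)+(c^1-c^2)(S^c,S).
$$
The $c^i$ are bilinear in the dimension vectors, so subtracting from $\dim Z(\theta)=c^1-c^2$ gives (\ref{eq:euler}). $\Box$

\subsection{Irreducibility}

\begin{theo}\label{theo:irr}
For every $\theta\in\Wcal_n$, the variety $Z(\theta)$ is empty or irreducible.
\end{theo}

{\em Proof.} A {\em framing} $s$ of a pair $N$ of dimension $(\alpha,\alpha)$ is a choice of $n$ vectors in each homogeneous part of each $N^0_v$. Framings form a vector space, whose dimension we call $c^f$. Framed pairs are representations of a quiver with one more vertex $\infty$, of dimension $1$, and still without oriented cycles.

Let $\dim N$ be the total dimension and choose a rational number $0<\epsilon<1/\dim N$. Subtract $\epsilon$ from the weight $\Theta$ at each old vertex, and give $\infty$ the weight $\epsilon\dim N$. As $\Theta$ is integral, $(N,s)$ is semistable if and only if $N$ is semistable and no proper subpair of weight $0$ contains $s$. In that case $(N,s)$ is stable. So the moduli space $X$ of stable framed pairs is projective. The group $\Gbb\times\Gbb$ acts freely on them, hence the homogeneous parts of the $N^i_v$ descend to vector bundles on $X$.

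Let $X^o\subset X$ be the open subset where $\tau$ is invertible. By Lemma \ref{lem:pairs}, it is the quotient by $\Gbb$ of an open subset of $Z(\theta)\times\Cbb^{c^f}$. This subset projects onto $Z(\theta)$, since we can take a framing that spans $M$. It is therefore enough to prove that $X^o$ is irreducible. By Proposition \ref{prop:codim}, $X^o$ is smooth of pure dimension
$$
\nu=c^1-c^2+c^f-c^0 .
$$
Let $X_1$ be the closure in $X$ of a component of $X^o$.

Fix a point $x=(\wt M,s)$ of $X^o$. As $(N,s')$ varies in $X_1$, the spaces $C^i(M,N)$ and the spaces of framings of $N$ form vector bundles $\mathcal C^i$ and $\mathcal F$. By Lemma \ref{lem:surj}, $\delta^1$ is surjective at every point of $X_1$. So $\mathcal K_x=\ker\delta^1\oplus\mathcal F$ is a vector bundle of rank $\nu+c^0$. Consider the morphism
$$
\psi_x:\ \Ocal_{X_1}\oplus\mathcal C^0\longrightarrow\mathcal K_x,\qquad(\lambda,f)\longmapsto(\delta^0f,\ f(s)-\lambda s').
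$$
Its kernel at $(N,s')$ is the space of morphisms of framed pairs $(\wt M,s)\to(N,s')$. Both are stable of weight $0$, so a non-zero morphism is an isomorphism. Thus $\psi_x$ fails to be injective exactly on $X_1\cap\{x\}$. The expected codimension of this locus is $\nu=\dim X_1$.

By the Thom--Porteous formula \cite[Theorem 14.4]{Fulton}, the class
$$
c_\nu(\mathcal K_x-\Ocal_{X_1}-\mathcal C^0)\cap[X_1]
$$
is zero if the locus is empty, and is a positive cycle supported on the locus if it has the expected codimension. So its degree is positive for $x\in X_1$ and zero for $x\notin X_1$. But the class of $\mathcal K_x$ in the Grothendieck group is $[\mathcal C^1]-[\mathcal C^2]+[\mathcal F]$, and the bundles $\mathcal C^i$ depend only on the graded spaces $M_v$. The degree is thus independent of $x$. Hence $X^o\subset X_1$. $\Box$

\section{Equations of the facets}\label{sec:facets}

For a $\Gamma$-type $d$ of rank $n$, put
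$$
\Hcal(d)=\{\theta\in\Wcal_n:\ Z(\theta)\neq\emptyset\}.
$$
In rank one this is $\Wcal_1$. Let $n\geq2$. In this section the walls $R_S$ are defined with $\Hcal$ in place of $\horn$. Taking direct sums shows that $R_S\subset\Hcal(d)$.

\subsection{The convex pieces}

Let $Y$ be an irreducible component of $Z$. By constructibility, the set $\Sigma(Y)$ of positions of proper non-zero subsystems is the same for all points of a dense open subset of $Y$. Since semistability is open, $Y$ meets $Z(\theta)$ if and only if $\theta$ lies in
$$
\Delta(Y)=\{\theta\in\Wcal_n:\ |\theta|_S\leq0\ \text{ for all }S\in\Sigma(Y)\}.
$$
In that case $Z(\theta)$ is a dense open subset of $Y$, by Theorem \ref{theo:irr}. So the sets $\Delta(Y)$ are pairwise disjoint. They are convex, closed in $\Wcal_n$ and finite in number, and they cover $\Hcal(d)$. Hence the non-empty ones are the connected components of $\Hcal(d)$.

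\begin{lem}\label{lem:key}
Let $\theta\in\Delta(Y)$ and let $S$ be a subtype. Then
$$
S\in\Sigma(Y)\ \text{ and }\ |\theta|_S=0\quad\Longleftrightarrow\quad e(S)=0\ \text{ and }\ \theta\in R_S .
$$
\end{lem}

{\em Proof.} Both sides imply $|\theta|_S=0$. The left side then says that $E_S$ is dense in the irreducible variety $Z(\theta)$. By Proposition \ref{prop:codim}, the right side says that $E_S$ is non-empty and has codimension $0$. $\Box$

\begin{lem}\label{lem:meets}
Every non-empty $\Delta(Y)$ meets a wall.
\end{lem}

{\em Proof.} Let $\theta\in\Delta(Y)$. There is a point $M\in Z(\theta)\subset Y$ whose $\varphi_j$ generate a nilpotent algebra. This is automatic for $\Gamma=\Zbb$, and follows from Lemma \ref{lem:fixed} for $\Gamma=\Zbb/2$.

We claim that some graded line $\Lambda$ is killed by all the $\varphi_i$ and lies in some $F_{j,n-1}$. If all the $\varphi_i$ vanish, take $\Lambda=F_{1,1}$. Otherwise take $\Lambda$ in the image of a non-zero product of the $\varphi_i$ of maximal length.

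Let $\omega$ be the matrix with $j$-th row $(1,\ldots,1,1-n)$ and all other rows zero. The ray $\theta+s\omega$, $s\geq0$, stays in $\Wcal_n$, and the weight of $\Lambda$ tends to $+\infty$ along it. At the last point of the ray where $M$ is semistable, some proper non-zero subsystem has weight $0$. This point lies on a wall and in $\Delta(Y)$. $\Box$

\subsection{The recursion}

\begin{prop}\label{prop:recursion}
For $\Gamma=\Zbb/2$ or $\Zbb$, the set $\Hcal(d)$ is given by the criterion in point 1 of Theorem \ref{theo:main}. Each of its components is defined by the inequalities in point 3.
\end{prop}

{\em Proof.} Let $\Delta=\Delta(Y)$ be a component. If $e(S)=0$ and $R_S$ meets $\Delta$, then $S\in\Sigma(Y)$ by Lemma \ref{lem:key}. So $|\theta|_S\leq0$ on all of $\Delta$.

Now let $\theta^o\in\Delta$ and $\theta\in\Wcal_n\setminus\Delta$, and let $\theta^1$ be the last point of the segment $[\theta^o,\theta]$ in $\Delta$. Some $S\in\Sigma(Y)$ satisfies $|\theta^1|_S=0<|\theta|_S$. By Lemma \ref{lem:key}, $e(S)=0$ and $\theta^1\in R_S\cap\Delta$. Together with the previous paragraph, this proves the second assertion. It also shows that if the criterion holds for a point $\theta^o$ of a wall, then $\theta$ lies in the component of $\theta^o$.

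Conversely, let $\theta\in\Delta$. By Lemma \ref{lem:meets} we can choose $\theta^o\in\Delta$ on a wall. The segment $[\theta^o,\theta]$ lies in $\Delta$, so the criterion holds by the first paragraph. $\Box$

\begin{prop}\label{prop:irredundant}
For $\Gamma=\Zbb/2$, each component has non-empty interior in $\Wcal_n$, and its list of inequalities is irredundant.
\end{prop}

{\em Proof.} Let $\theta\in\Delta=\Delta(Y)$ and let $\mathcal L=\{S\in\Sigma(Y):|\theta|_S=0\}$. By Lemma \ref{lem:lattice}, $\mathcal L$ together with the empty and full families is closed under union and intersection. By Lemma \ref{lem:key} and (\ref{eq:sum-e}), it never contains both $S$ and $S^c$.

Suppose that $\Delta$ has empty interior. Then the strict inequalities $|\omega|_S<0$, $S\in\mathcal L$, have no solution with $|\omega|=0$. By Farkas' lemma, some sum $\sum_{T\in\mathcal L}\lambda_T1_T$ is a constant function on $[m]\times[n]$, with all $\lambda_T\geq0$ and some $\lambda_S>0$. Compare its values at $k\in S$ and at $l\notin S$. This gives $T_{k,l}\in\mathcal L$ containing $l$ but not $k$. Then $S^c=\bigcup_l\bigcap_kT_{k,l}$ lies in $\mathcal L$, a contradiction.

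Now let $e(S)=0$ and $\theta\in R_S\cap\Delta$. Apply what we have just proved to $d_S$ and $d_{S^c}$. It shows that every neighbourhood of $\theta$ in $R_S$ has non-empty interior in the hyperplane $|\cdot|_S=0$. The points of $R_S$ close to $\theta$ lie in $\Delta$, because the other components are closed. So this hyperplane carries a facet of $\Delta$. The only other subtype defining the same hyperplane is $S^c$, which is not in the list by (\ref{eq:sum-e}). $\Box$

\section{Proof of the main results}\label{sec:proofs}

\subsection{Regular elliptic orbits}

For a $\Zbb/2$-type, Proposition \ref{prop:corr} says that $\horn(d)=\Hcal(d)$. Theorem \ref{theo:main} is therefore contained in \S\ref{sec:facets}. For a $\Zbb$-type, $\horn(d)=\Hcal(d)$ follows by induction from Proposition \ref{prop:recursion}.

Consider the type $d_{p,q}$. Here $\varphi_1$ and $\varphi_2$ vanish on $V_0$, and $\varphi_3$ vanishes on $V_1$. So $\varphi_3=0$, and $\varphi_1=-\varphi_2$ is an arbitrary map $V_1\to V_0$. The graded flags are arbitrary too, so $Z$ is irreducible. Thus $\horn(d_{p,q})$ is connected, and it is non-empty because it contains sums of diagonal matrices. By Theorems \ref{theo:paradan} and \ref{theo:main}, the list in Corollary \ref{coro:hol} describes the regular holomorphic points of $\horn(p,q)$ irredundantly.

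Let $\zeta=(1^p,0^q)$. Both $\horn(p,q)$ (see its inequalities in \cite{Par}) and the cone defined by our list are invariant under the translations by $\Rbb(\zeta,0,\zeta)+\Rbb(0,\zeta,\zeta)$. These translations move any triple into the holomorphic chamber. So the two closed convex cones have the same points with strictly decreasing entries in both groups. As such points exist, the cones coincide. This proves Corollary \ref{coro:hol}.

\subsection{Arbitrary elliptic orbits}

We prove Theorem \ref{theo:singular}. Direct sums of solutions are solutions, so consider first an elementary tuple, given by $d$ and $\theta$. As $\theta\in\overline{\Hcal(d)}$, some $\Zbb$-system of type $d$ is semistable for $\theta$. Forget the steps of the flags that lie between equal eigenvalues. Inside a block the degrees are non-decreasing, whereas $\varphi_j$ raises the degree and lowers the position. So $\gr\varphi_j=0$ on each block, and the reduction modulo $2$ is attached to the tuple.

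This reduction is still semistable. Indeed, let $\Cbb^*$ act by $s^k$ on $V_k$. The limit of a $\Zbb/2$-graded subsystem under this action is a $\Zbb$-graded subsystem, and its intersections with the flags can only grow in dimension. So its weight is at least as large. By Proposition \ref{prop:corr}, the tuple is a solution.

Conversely, take a solution. By Proposition \ref{prop:corr} and Lemma \ref{lem:fixed}, there is an attached system which is a direct sum of stable $\Zbb$-systems. This splits the tuple into an orthogonal direct sum. In a stable summand of rank $r$ the degrees form an interval, which an even shift moves into $\{0,\ldots,r\}$. Refine its flags to complete graded flags, with non-decreasing degrees inside each block. Since $\gr\varphi_j=0$, we get a system of some $\Zbb$-type $d$. It is stable for the given weight, hence for all nearby points of $\Wcal_r$. So each summand is elementary. $\Box$

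\subsection{Non-real eigenvalues}

We prove the three points of Theorem \ref{theo:complex} in turn.

\medskip
{\em Point 1.} The condition $|\theta|=0$ is necessary, by taking traces. Suppose that it holds. Each element of $\Ocal_j$ preserves a complete flag with $F_a^\perp=F_{n-a}$. These flags form one orbit of $U(p,p)$. They are the real points of the flag variety, so they are Zariski dense. We can thus choose $A_j\in\Ocal_j$ so that only the scalars preserve the three flags of $A_1,A_2,A_3$.

The corresponding nilradicals $\mathfrak n_1,\mathfrak n_2,\mathfrak n_3$ then span $\mathfrak{sl}_n(\Cbb)$, and each is stable under $\dagger$. So $-\sum_jA_j=B_1+B_2+B_3$ with $B_j\in\mathfrak n_j$ self-adjoint. The operator $A_j+B_j$ has the same simple non-real spectrum as $A_j$, and therefore lies in $\Ocal_j$.

\medskip
{\em Point 2.} By non-resonance, semistable systems are stable, and stability does not change under small changes of the weight. Moreover some eigenvalue is real. Otherwise a family $S$ containing one index from each conjugate pair would have $|\theta|_S=0$.

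Suppose that the tuple is a solution. Apply Proposition \ref{prop:corr}, and then Lemma \ref{lem:fixed} for a nearby weight that is strictly decreasing along the blocks. We get a stable system with the same flag dimensions and with nilpotent $\varphi_j$. On a block of dimension $2$, the map $\gr\varphi_j$ kills a graded line. Refining the flags by these lines gives a stable system of a compatible type $d$. Hence $\theta\in\overline{\horn(d)}$.

Conversely, let $\theta\in\overline{\horn(d)}$. Take a system of type $d$ that is stable for $\theta$, and forget the middle step of each conjugate pair. We must deform it to an attached system.

Let $f$ be an odd endomorphism that preserves the flags and commutes with the $\varphi_j$. Its kernel and image are subsystems, and $\theta({\rm im}f)\geq-\theta(\ker f)$. By stability, $f$ is zero or bijective. It cannot be bijective, since it vanishes on a one-dimensional $\gr_{j,b}$. So $f=0$.

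Let $\mathfrak n_j$ be the space of odd endomorphisms that send each $F_{j,b}$ into $F_{j,b-1}$. For even automorphisms $g_j$ and for $\beta_j\in\mathfrak n_j$, consider the map
$$
(g_j,\beta_j)_j\longmapsto\sum_jg_j(\varphi_j+\beta_j)g_j^{-1},
$$
with values in the odd endomorphisms. Under the trace pairing, the annihilator of the image of its differential at $(1,0)$ is the space of maps $f$ just considered. So the map is a submersion there.

On a block of dimension $2$, the two off-diagonal entries of $\gr\varphi_j$ have product zero. For small $s>0$ we can perturb them slightly so that the product becomes $-s^2\eta_{j,b}^2$. By the implicit function theorem we can then restore the relation $\sum\varphi_j=0$ by a small choice of $(g_j,\beta_j)$, moving the $j$-th flag by $g_j$. The new system is still stable. After dividing the $\varphi_j$ by $s$, it is attached to the tuple, and Proposition \ref{prop:corr} applies.

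\medskip
{\em Point 3.} Consider a limit of solutions in which only the real parts vary. After passing to a subsequence, the order of the blocks is fixed, so the attached systems do not vary. One of them is semistable for the limit weight. By Proposition \ref{prop:corr} the limit is a solution, and sufficiency follows.

For necessity, take the stable Jordan--H\"older factors of a semistable attached system. A block of dimension $2$ is not divided between factors, because $\gr\varphi_j$ is odd and invertible on it. So the factors are attached to the summands of an orthogonal decomposition of the tuple. A summand without real eigenvalues falls under point 1.

Suppose that a summand has a real eigenvalue. On weights that are constant on each block, $|\cdot|_S$ is proportional to $|\cdot|$ only if $S$ contains the same fraction of every block. This is impossible for a proper non-empty $S$ when some block has size one. So the weight of the summand is a limit of non-resonant weights, with the same order of the blocks, for which the factor remains stable. By Proposition \ref{prop:corr}, these weights give solutions as in point 2. $\Box$

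\end{document}
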